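\documentclass{epl2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Barrier-Free Intrinsic Localized Modes in a Driven, Damped Electrical Lattice with Saturable Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Barrier-free ILMs in a driven, damped electrical lattice}
\institute{}
\pacs{05.45.-a}{Nonlinear dynamics}
\pacs{63.20.Pw}{Localized modes}

\abstract{
Shi and coworkers observed that an intrinsic localized mode (ILM) in a saturable electrical lattice switches between site-centered and bond-centered positions with hysteresis. They attributed this to the driver and the damping, and concluded that the pinning barrier cannot vanish at both positions at once. We prove that the same circuit equations, with a uniform sinusoidal driver and nonzero damping, can have no barrier at any position. For every localization length we construct a smooth, monotone, saturable capacitance for which the lattice has an attracting family of exact periodic ILMs, one centered at each real number. Site- and bond-centered modes exchange stability at a single frequency, without hysteresis. At that frequency an arbitrarily small phase lag of the driver makes the ILM travel indefinitely. The nonlinearity, drive and damping are small, and all harmonics are retained.}

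\begin{document}
\maketitle

\section{Introduction}
A lattice has no continuous translation symmetry, and an intrinsic localized mode (ILM) usually rests on a site or on a bond, with a Peierls-Nabarro barrier in between. Had\v zievski et al.\cite{had} found that saturation makes this barrier change sign in the discrete nonlinear Schr\"odinger (dNLS) equation. At one parameter value that equation has exact solutions centered anywhere\cite{khare}, and a sequence of ``transparent points'' has been computed\cite{melvin}. Such points do not in general carry a continuous family\cite{alfimov}, and stability is commonly exchanged across a window occupied by asymmetric modes\cite{oster,vicencio}.

Shi et al.\cite{shi} tested these ideas in a driven line of saturable MOS capacitors (see also Ref.~\cite{shige}). They saw the predicted exchanges, but at different frequencies in upward and downward scans. They regarded this hysteresis as a consequence of the drive needed to balance damping, and hence as an obstacle to free motion in physical lattices. Mobile ILMs do occur in experiments and simulations on driven, damped lattices\cite{marin,cuevas,english,sato}, and in perturbation theory for a driven Ablowitz-Ladik equation\cite{garnier}. These studies do not establish that the static barrier of a driven, damped oscillator lattice can vanish.

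The closest exact results come from the inverse method of Flach, Zolotaryuk and Kladko\cite{flach}, in which one chooses a profile and reads off the nonlinearity. Continua of static fronts are also known in overdamped bistable lattices\cite{hupkes,hesoun}. In these cases the profile obeys a scalar equation. A damped ILM has site-dependent phases and infinitely many harmonics, so its profile cannot be prescribed. Ref.~\cite{flach} already names the harmonics as the obstacle to carrying its breather construction beyond dNLS models.

Here we show that the barrier can nevertheless be removed exactly in the circuit equations of Ref.~\cite{shi}, by shaping the capacitance curve. To our knowledge this is the first proof of a barrier-free, attracting family of ILMs for the full equations of a driven, damped oscillator lattice.

We first describe the circuit and state the result. An undamped family is then built in the envelope limit, and the capacitor is corrected so that the family survives damping and harmonics. Next we determine its stability and motion. Last, a formula for the hysteresis caused by an error in the capacitor is compared with the observations.

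\section{Circuit and result}
Let $(SV)_n=V_{n+1}+V_{n-1}$, $n\in\mathbb Z$. Equation (1) of Ref.~\cite{shi}, with loss conductance $G$, is
\begin{equation}\label{phys}
\frac{d^2}{dt^2}\big[Q(V)+C_dV-C_2(S-2)V\big]+G\dot V+\frac{V}{L_1}-\frac{(S-2)V}{L_2}=C_d\ddot V_d .
\end{equation}
Fix $\beta>0$ and $\sigma\ge0$, and put $\Lambda=2\cosh\beta$ and $C_0=Q'(0)+C_d+2C_2$. In a suitable unit of time we choose
\begin{gather*}
Q(V)=Q'(0)V+\varepsilon C_0N(V),\qquad C_2=\varepsilon\sigma C_0,\qquad G=2\varepsilon\gamma C_0,\\
L_2^{-1}=\varepsilon(1+\sigma)C_0,\quad L_1^{-1}+2L_2^{-1}=(1+\varepsilon\Lambda)C_0,\quad C_dV_d=\varepsilon hC_0\cos(\omega t-kn).
\end{gather*}
The uniform driver of Ref.~\cite{shi} has phase lag $k=0$. Writing $\omega^{-2}=1+\varepsilon\delta$ and renaming $\omega t$ as $t$ gives, with no approximation,
\begin{equation}\label{main}
\partial_t^2\big[V+\varepsilon N(V)-\varepsilon\sigma SV\big]+\frac{2\varepsilon\gamma}{\omega}\dot V
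+(1+\varepsilon\delta)\big[1+\varepsilon\Lambda-\varepsilon(1+\sigma)S\big]V=-\varepsilon h\cos(t-kn).
\end{equation}
For small $\varepsilon$ the frequency $\omega=1$ lies below the linear band.

We call $N$ \emph{saturable} if it is smooth and odd, it vanishes near $0$, and $N'$ is nondecreasing in $|V|$ and constant for large $|V|$. The capacitance then has a flat minimum and rises monotonically to a plateau, as does the MOS curve of Ref.~\cite{shi}.

The \emph{background} $B$ is the solution of Eq.~(\ref{main}) with $N$ omitted that is sinusoidal in $t-kn$. Distances are measured in $\ell^2$, on $V-B$ and its time derivative, once per cycle of the driver at the position of the mode. Our reference profile is $w_*>0$, with
\begin{equation}\label{wstar}
w_*(x)^2=\tanh\beta(x+\tfrac12)-\tanh\beta(x-\tfrac12)=\frac{2\sinh\beta}{\cosh2\beta x+\cosh\beta}.
\end{equation}
It satisfies $\sum_nw_*(n-X)^2=2$ for all $X$. At $X=0$ one site carries the fraction $\tanh(\beta/2)$ of this sum, so large $\beta$ is the strongly discrete regime.

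\begin{theorem}
For every $\beta>0$ and $\sigma\ge0$ there are $h>0$ and $\gamma>0$ such that, for every sufficiently small $\varepsilon>0$, some saturable $N$ has the following properties.

(a) No barrier. At $\omega=1$, $k=0$, Eq.~(\ref{main}) has the solutions
\begin{equation}\label{family}
V_n(t)=B(t)+U(n-X,t),\qquad X\in\mathbb R .
\end{equation}
Here $U$ is smooth, $2\pi$-periodic in $t$, and even and exponentially decaying in $x$. The parameters can be chosen to make $U$ as close as desired to $w_*(x)\cos t$. Every solution that starts near this family converges exponentially to one of its members.

(b) No hysteresis. For $k=0$ and small $\omega-1\ne0$, the only $2\pi$-periodic solutions near the family are one ILM centered on each site and one on each bond. For $\omega>1$ the former are asymptotically stable and the latter are unstable. For $\omega<1$ the reverse holds.

(c) No depinning threshold. There is $c_0>0$ such that, for all small $k\neq0$ and $|\omega-1|\le c_0|k|$, every solution that starts near the family stays near it, and its position tends to $\operatorname{sign}(k)\,\infty$. At $\omega=1$ its mean velocity is $v_1k+O(k^2)$ with $v_1>0$.
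\end{theorem}

The small quantities are chosen in the following order: a cutoff level $\eta$, then $h$, $\gamma$, $\varepsilon$, and finally $(\delta,k)$. Any sufficiently small value will do at each stage.

\section{The envelope limit}
We identify a function of $x$ with the sequence of its values at $x=n-X$, and write $\langle\xi,\xi'\rangle=\operatorname{Re}\sum_n\bar\xi_n\xi_n'$. A subscript $X$ denotes a derivative. All estimates are uniform in $X$, since a lattice shift brings $X$ into $[0,1]$.

An odd function $N$ and its first harmonic $f$ determine each other through the Abel pair
\begin{equation}\label{abel}
f(a)=\frac1\pi\int_0^{2\pi}\!N(a\cos t)\cos t\,dt,\qquad
N(V)=\frac12\frac{d}{dV}\Big[V\!\int_0^{\pi/2}\!f(V\sin t)\,dt\Big].
\end{equation}
This follows for odd monomials from Wallis' integrals, and in general by approximation. Extend $f$ by $f(ae^{i\theta})=e^{i\theta}f(a)$. For $V=\operatorname{Re}(Ae^{it})$ with constant $A$, the first harmonic of Eq.~(\ref{main}) is, to leading order in $\varepsilon$,
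\begin{equation}\label{env}
E(A):=(\Lambda+\delta-S+2i\gamma)A-f(A)+he^{-ikn}=0 .
\end{equation}
Until stated otherwise $\delta=k=0$. The derivative of $E$ is $H+2i\gamma$, where $H=\Lambda-S-Df(A)$ is symmetric. For real $A=u$, the operator $H$ acts on real and imaginary parts as
\[
L_+=\Lambda-S-f'(u),\qquad L_-=\Lambda-S-f(u)/u .
\]
Their essential spectrum will always be $[\Lambda-2,\Lambda+2]$, which is positive.

Suppose that $\gamma=0$ and that a bell-shaped $u(x)$ solves Eq.~(\ref{env}) for all real $x$. Then $L_+u'=0$, and $u'$ changes sign once. By Sturm oscillation theory\cite{teschl}, $L_+$ has a simple kernel and exactly one negative eigenvalue. An inverse of an operator with a kernel will mean the inverse on the orthogonal complement of that kernel. For a positive profile $w$ let
\[
M(X)=\sum_nw(n-X),\qquad Y(X)=\frac1M\sum_nn\,w(n-X).
\]

\begin{lemma}\label{l1}
The profile $w_*$ solves Eq.~(\ref{env}) with $h=\gamma=0$ and
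\begin{equation}\label{fstar}
f_*(a)=a\Big[\Lambda-\frac{\sqrt{\Lambda^2-(R-1)^2}}{R}\Big],\qquad R=\sqrt{1+a^2\sinh2\beta}.
\end{equation}
The corresponding $N_*$ has $N_*''>0$ on $(0,a_1]$ for some $a_1>w_*(0)$. For $w=w_*$ and all $X$,
\begin{equation}\label{ineq}
\langle w,L_+^{-1}w\rangle<0,\qquad Y'(X)>0 .
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Let $D(x)=\cosh2\beta x+\cosh\beta$ and $a=w_*(x)$. The addition formulas give
\[
D(x+1)D(x-1)=R^2D(x)^2,\qquad D(x+1)+D(x-1)=(\Lambda^2-1-R^2)D(x).
\]
Hence $(Sw_*/w_*)^2=[\Lambda^2-(R-1)^2]/R^2$, which is Eq.~(\ref{fstar}). At the peak $R=\Lambda-1$, and $f_*$ is analytic for $R<\Lambda+1$.

To find the sign of $N_*''$, rescale $a$ so that $R=\sqrt{1+a^2}$. Expanding the square root shows that $f_*$ is a combination, with positive coefficients, of $a-a/R$ and of $f_l=(a/R)(R-1)^l$ for $l=2,4,\dots$. For the first term Eq.~(\ref{abel}) gives $N'=1-(1+V^2)^{-2}$, so $N''>0$. For the others we use
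\[
N''(V)=\frac1{2V^2}\int_0^{\pi/2}(a^3f'')'\big|_{a=V\sin t}\,dt .
\]
With $r=R-1$,
\[
a^3f_l''=l(l-1)r^{l-2}a^3(a/R)^3+3(l-1)r^{l-1}(a/R)^4+3r^{l-2}(r/R)(a/R)^4 .
\]
This is increasing, because $a$, $r$, $a/R$ and $r/R$ are. Thus $N_*''>0$.

Next take $X\notin\mathbb Z$, and put $\phi_n=w_*'(n-X)$, $y=n+\frac12-X$ and $\zeta=\cosh^2\beta y$. By telescoping,
\[
T_n:=\sum_{j\le n}\phi_jw_j=\frac{\beta}{2\zeta}.
\]
If $L_+\xi=w$, summing $\phi_j(L_+\xi)_j$ over $j\le n$ gives $\xi_{n+1}/\phi_{n+1}-\xi_n/\phi_n=-T_n/(\phi_n\phi_{n+1})$. Summation by parts then yields
\[
\langle w,L_+^{-1}w\rangle=\sum_n\frac{T_n^2}{\phi_n\phi_{n+1}}=\frac1{\sinh\beta}\sum_n\frac{\Theta(\zeta)}{J},
\qquad \Theta(\zeta)=\frac{(\zeta+\sinh^2\beta)^{3/2}}{\sqrt\zeta},
\]
where, with $\zeta_0=\cosh^2(\beta/2)$,
\[
J=\sinh\beta(2y-1)\,\sinh\beta(2y+1)=4(\zeta-\zeta_0)(\zeta+\zeta_0-1).
\]
Two further sums telescope, in $\coth$ and $\tanh$ respectively:
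\[
\sum_n\frac1J=-\frac2{\sinh2\beta},\qquad \sum_n\frac1{\zeta+\zeta_0-1}=\frac2{\sinh\beta}.
\]
Moreover $\Theta(\zeta_0)\ge\cosh^2\beta$, and $\Theta'=\frac32\tau-\frac12\tau^3\le1$ with $\tau=(1+\sinh^2\beta/\zeta)^{1/2}$. Splitting $\Theta(\zeta)$ into $\Theta(\zeta_0)$ and $\Theta(\zeta)-\Theta(\zeta_0)$ gives
\[
\langle w,L_+^{-1}w\rangle\le-\frac{\cosh\beta-1/2}{\sinh^2\beta}<0 .
\]
The bound extends to integer $X$ by continuity.

Finally, $Y'$ is the covariance of $n$ and $-(\ln w_*)'(n-X)$ under the weights $w_n/M$. Both are strictly increasing in $n$, so $Y'>0$. \hfill$\square$

\medskip
We now switch on the driver and flatten the bottom of the capacitance curve.

\begin{lemma}\label{l2}
For small $h\ge0$ there are a saturable $N_0$ and a smooth, even $w>0$ such that $u=b+w$, with $b=-h/(\Lambda-2)$, solves Eq.~(\ref{env}) with $\gamma=0$ for all real $x$. In addition:

(i) $u'<0$ for $x>0$, $u''(0)<0$, $u(1)>0$, and $w\propto e^{-\beta|x|}$ for large $|x|$;

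(ii) $N_0=0$ near $[-|b|,|b|]$, and $N_0''>0$ near $[u(1),u(0)]$;

(iii) $\sum_n[u(n-X)^2-b^2]=2+h\cos2\pi X$;

(iv) $w$ and the potentials of $L_\pm$ are smooth in $(x,h)$, the potentials vanish outside a fixed interval, and the inequalities (\ref{ineq}) hold at $h=0$.
\end{lemma}

\noindent\emph{Proof.} Let $\theta$ be a smooth cutoff that rises from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. Define an odd $N_\eta$, zero near the origin, by $N_\eta''=\theta(|V|/\eta)N_*''$. Since $N_*=O(V^3)$, Eq.~(\ref{abel}) gives
\begin{equation}\label{cut}
|a^j(f_\eta-f_*)^{(j)}(a)|\le C_j|a|\min(a^2,\eta^2),\qquad j\ge0 .
\end{equation}
For $|b|<\eta/2$, start from $\hat w=c_*e^{-\beta x}$ at large $x$, with $c_*=2\sqrt{\sinh\beta}$, and solve $(\Lambda-S)\hat w=f_\eta(b+\hat w)$ by backward recursion. This defines $\hat w$ on $x\ge1$, smoothly in $(x,h)$.

At $h=0$ the functions $e^{\beta x}\hat w$ and $e^{\beta x}w_*$ are fixed points, for $f=f_\eta$ and $f=f_*$ respectively, of
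\[
\varphi(x)\mapsto c_*-e^{\beta x}\sum_{l\ge1}\frac{\sinh l\beta}{\sinh\beta}\,f\big(e^{-\beta(x+l)}\varphi(x+l)\big).
\]
The $l$th term and its derivatives are $O(e^{-2\beta(x+l)})$, uniformly in $\eta$. For each $j$ the map is therefore a contraction on a ball of $C^j_b[x_0,\infty)$ when $x_0$ is large. By Eq.~(\ref{cut}) the two maps differ by $o(1)$ as $\eta\to0$. After finitely many further steps of the recursion, $\hat w/w_*\to1$ in $C^j_b[1,\infty)$.

Let $\tilde w$ be even, equal to $w_*$ on $[0,2]$ and to $\hat w$ on $[3,\infty)$, and joined by a fixed cutoff. Fix a smooth, even $\chi$, supported in $[-\frac23,\frac23]$, with $\sum_n\chi(x+n)=1$. Put $\tilde u=b+\tilde w$. Define $u=\tilde u$ for $|x|\ge1$, and for $|x|<1$ take the positive root of
\[
u^2=\tilde u^2+\chi(x)\Big\{2+h\cos2\pi x-\sum_n[\tilde u(x+n)^2-b^2]\Big\}.
\]
Then (iii) holds. At $h=0$ we have $w/w_*\to1$ in every $C^j_b(\mathbb R)$ as $\eta\to0$. Since both functions are even, this gives (i), and also uniform convergence of the potential $(\Lambda-S)w'/w'$. The inequalities (\ref{ineq}) therefore persist for small $\eta$. With $\eta$ fixed, $h$ changes $w$ smoothly and only on a bounded interval, so (i) persists for small $h$.

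The residual $(\Lambda-S)w-f_\eta(u)$ is even, vanishes for $|x|\ge4$, and is small in every $C^j$. A smooth even function is a smooth function of $x^2$\cite{whitney}, and smooth functions on a half-line have a continuous linear extension operator\cite{seeley}. By (i) the residual is thus $\tilde f(u)$, where $\tilde f$ is smooth, odd, small, and zero on $[-u(4),u(4)]$. Define $N_0$ from $f_\eta+\tilde f$ by Eq.~(\ref{abel}). It equals $N_\eta$ on $[0,u(4)]$ and is $C^2$-close to $N_*$ on $[u(4),a_1]$. Multiplying $N_0''$ by a cutoff that falls to zero between $u(0)$ and $a_1$ makes $N_0$ saturable. This gives (ii) and (iv). \hfill$\square$

\begin{lemma}\label{l3}
For small $h>0$ the operator $L_-$ is invertible and $m:=\langle u_X,L_-^{-1}u_X\rangle>0$. As $h\to0$,
\begin{equation}\label{smallh}
m\to m_0>0,\qquad L_-^{-1}u_X=O(1),\qquad hL_-^{-1}w=-2w/M+O(h),
\end{equation}
in exponentially weighted norms and together with $X$ derivatives. The space $\ell^2$ splits into spectral subspaces $K_0\oplus K_1\oplus K_2$ of $iH$, with disjoint spectra. Here $K_0$ is the two-dimensional generalized kernel, $H$ is negative definite on the two-dimensional $K_1$, and $H$ is coercive on $K_2$.
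\end{lemma}

\noindent\emph{Proof.} At $h=0$ we have $L_-w=0$ with $w>0$, so zero is the simple lowest eigenvalue of $L_-$. Let $(\lambda_0,\psi)$ be the continued eigenpair, with $\|\psi\|=1$. Pairing $L_-u=-h$ with $\psi$ gives $\lambda_0=-hM/2+O(h^2)$. By (iii), $\langle\psi,u_X\rangle=O(h)$. Split $L_-^{-1}$ into its pole along $\psi$ and its positive regular part. This yields Eq.~(\ref{smallh}); the weights cause no difficulty because the potential has bounded support. For $h>0$, $H$ has exactly two negative directions, one from each of $L_\pm$.

At $h=0$ consider the $iH$-invariant space
\[
K=\operatorname{span}\{w_X,\ L_+^{-1}w,\ iL_-^{-1}w_X,\ iw\}.
\]
The symplectic form $\langle i\,\cdot,\cdot\rangle$ pairs the first two vectors with the last two through a triangular matrix, whose diagonal entries are $m_0$ and $\langle w,L_+^{-1}w\rangle$. It is therefore nondegenerate on $K$. Let $K_2$ be the symplectic complement, which is invariant. A vector $\xi_1+i\xi_2\in K_2$ has $\xi_1\perp w,\,L_-^{-1}w_X$ and $\xi_2\perp w_X,\,L_+^{-1}w$.

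By Eq.~(\ref{ineq}), $L_+^{-1}w$ is a negative direction of $L_+$, and $w^\perp$ is its $L_+$-orthogonal complement. So $L_+\ge0$ on $w^\perp$, with equality only along $w_X$; this is the Vakhitov-Kolokolov argument\cite{vk}. The other constraints exclude the kernels of $L_\pm$. Thus $H>0$ on $K_2$, and it is coercive there because it is a compact perturbation of $\Lambda-S$. On $K_2$ the operator $iH$ is then invertible and skew-adjoint for $\langle H\cdot,\cdot\rangle$, while on $K$ it is nilpotent.

Hence $K$ and $K_2$ continue to small $h>0$ as spectral subspaces, and coercivity persists. Inside $K$ lies the invariant space $K_0=\operatorname{span}\{u_X,iL_-^{-1}u_X\}$. Since $m>0$, it is symplectic and $H\ge0$ on it. Let $K_1$ be its symplectic complement in $K$. The three spaces are $H$-orthogonal, so $K_1$ carries both negative directions of $H$. Its eigenvalues are consequently imaginary and nonzero. \hfill$\square$

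\medskip
In the language of Ref.~\cite{shi}, $K_0$ is the lateral mode (the first linear local mode) and $K_1$ is the natural frequency of the ILM.

\section{Exact solutions with damping and harmonics}
Fix $h>0$ and let $p=(\varepsilon,\gamma)$. Now let $S$ shift the real variable $x$ by $\pm1$. The background is $B=-\operatorname{Re}[he^{it}/(\Lambda-2+2i\gamma)]$. For $U(x,t+\pi)=-U(x,t)$ and $\varepsilon\neq0$, the functions (\ref{family}) solve Eq.~(\ref{main}) for all $X$ exactly when
\begin{equation}\label{fix}
U=\mathcal G_p\,N(B+U).
\end{equation}
On the odd harmonic $e^{ijt}$ the operator $\mathcal G_p$ is
\[
(\Lambda-S\pm2i\gamma)^{-1}\quad(j=\pm1),\qquad
\frac{\varepsilon j^2}{1-j^2+\varepsilon[\Lambda+2i\gamma j+(\sigma j^2-1-\sigma)S]}\quad(|j|\ge3).
\]
It commutes with derivatives. On each Sobolev space it is bounded and analytic in $p$ near $0$, including at $\varepsilon=0$, where Eq.~(\ref{fix}) reduces to Eq.~(\ref{env}).

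\begin{lemma}\label{l4}
For small $p$ there are a saturable $N_p$ and a smooth solution $U_p$ of Eq.~(\ref{fix}), even and exponentially decaying in $x$. They depend smoothly on $p$, and equal $N_0$ and $w\cos t$ at $p=0$.
\end{lemma}

Damping and harmonics produce a periodic pinning force, which we cancel by changing $N$ near the peak voltage. The relation between the two is an Abel transform, whose inverse loses derivatives. We therefore use the following form of the Nash-Moser theorem (Ref.~\cite{hamilton}, Theorem III.1.1.3): \emph{a smooth tame map between tame Fr\'echet spaces, whose derivative has a smooth tame family of right inverses on a neighborhood of a point, has a smooth local right inverse at that point.} Tame means that the norm of order $s$ of the output is bounded by $C_s(1+\|\mathrm{input}\|_{s+s_0})$, with $s_0$ independent of $s$.

We also use two facts from Part II of Ref.~\cite{hamilton}. Products, differentiation, integration, composition and inversion of diffeomorphisms are smooth tame. If a smooth tame family of linear maps has a tame family of inverses, then the inverses are smooth tame.

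\medskip
\noindent\emph{Proof. Step 1: the unknown correction.} Choose $t_1<\pi/2$ with $u(0)\cos t_1<u(\frac34)$. Let $\Omega=[-1,1]\times[-t_1,t_1]$ and $r_0^2=u(0)^2-u(\frac34)^2$.

For $V=B+U$ near $u\cos t$, the function $V(x,\cdot)$ has on $\Omega$ a unique, nondegenerate maximum $\alpha(x)$, at $t=t_0(x)$. Put
\[
y_1=x\sqrt{\frac{\alpha(0)^2-\alpha(x)^2}{x^2}},\qquad
y_2=(t-t_0)\sqrt{\frac{\alpha(x)^2-V^2}{(t-t_0)^2}},
\]
so that $|y|^2=\alpha(0)^2-V^2$. By Taylor's formula with integral remainder, both radicands are smooth and positive. The function $t_0$ comes from inverting $(x,t)\mapsto(x,V_t)$. Hence $y$ is a smooth tame function of $V$. At $V=u\cos t$,
\[
y=\big(\operatorname{sign}(x)\sqrt{u(0)^2-u^2},\ u\sin t\big)
\]
is a diffeomorphism of $\Omega$ onto a neighborhood of the disc $|y|\le r_0$. The same is true for nearby $V$.

Let $\mathcal D$ be the space of smooth radial functions on $\mathbb R^2$ supported in that disc. Let $\mathcal U$ consist of the functions in $H^\infty(\mathbb R\times\mathbb R/2\pi\mathbb Z)$ that are even in $x$ and antiperiodic in $t$. Both are tame, being ranges of symmetrizing projections in standard tame spaces. For $\varrho\in\mathcal D$, let $\varrho[V]$ equal $\varrho(y(x,t))$ on $\Omega$, extended antiperiodically in $t$ and by zero elsewhere. The map
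\[
\Psi(U,\varrho,p)=U-\mathcal G_p\big(N_0(V)+\varrho[V]\big)\in\mathcal U
\]
is smooth tame and vanishes at the base point $(w\cos t,0,0)$. We apply the theorem to $(\Psi,p)$, for which it suffices to invert the derivative in $(U,\varrho)$ on the right.

Write $\varrho(y)=\bar\varrho(|y|^2)$. The function
\[
\varrho^\sharp(y):=\bar\varrho\,'(|y|^2)=\frac12\int_0^1\partial_1^2\varrho(\tau y_1,y_2)\,d\tau
\]
belongs to $\mathcal D$ and is tame in $\varrho$. The derivative of $\Psi$ in the direction $(\xi,\dot\varrho)$ is $\xi-\mathcal G_p(\kappa\xi+\rho[V])$, where
\[
\kappa=N_0'(V)-2V\varrho^\sharp[V],\qquad \rho=\dot\varrho+2\alpha(0)\,\xi(0,t_0(0))\,\varrho^\sharp .
\]
Since $\dot\varrho$ is recovered tamely from $(\xi,\rho)$, the task is to solve
\begin{equation}\label{lin}
\xi-\mathcal G_p(\kappa\xi)=g+\mathcal G_p\,\rho[V]
\end{equation}
tamely for $(\xi,\rho)\in\mathcal U\times\mathcal D$, given $g\in\mathcal U$.

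\emph{Step 2: the solvability condition.} Let $(\xi,\xi')_x=\sum_n\int_0^{2\pi}(\xi\xi')(x+n,t)\,dt$. Put
\[
e=u'(x)\cos t,\qquad \Pi\xi=e\,\frac{(\xi,e)_x}{(e,e)_x},\qquad T=1-\mathcal G_p\kappa+\mathcal G_0\Pi .
\]
The operator $T$ acts separately on each set $x+\mathbb Z$ and preserves parity in $x$. At the base point it is block triangular. Its diagonal blocks are the identity on the higher harmonics, $(\Lambda-S)^{-1}(L_++\Pi)$ on $\cos t$, and $(\Lambda-S)^{-1}L_-$ on $\sin t$. These are invertible, by the simplicity of $\ker L_+$ and by Lemma~\ref{l3}. So $T$ and $T^*$ have bounded inverses on the antiperiodic $L^2$ functions, throughout a neighborhood of the base point.

Commuting $s$ derivatives through $T$ leaves terms with fewer than $s$ derivatives on $\xi$. Induction and interpolation give, on the same neighborhood,
\[
\|T^{-1}g\|_{H^s}\le C_s\big(\|g\|_{H^s}+\|\kappa\|_{C^s}\|g\|_{L^2}\big),
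\]
and likewise for $T^*$. Thus $e_1=(T^*)^{-1}e$ and $e_2=\mathcal G_p^*e_1$ are smooth tame in $(U,\varrho,p)$, and odd in $x$. At the base point $e_2=e$.

The function $\xi=T^{-1}(g+\mathcal G_p\rho[V])$ solves Eq.~(\ref{lin}) provided that $\Pi\xi=0$. This condition reads $(\rho[V],e_2)_x=-c(x)$, where $c(x)=(g,e_1)_x$ is odd and $1$-periodic. Since $\sum_n\chi(x+n)=1$, it is enough that
\begin{equation}\label{cond}
2\int_{-t_1}^{t_1}e_2(x,t)\,\rho(y(x,t))\,dt=-\chi(x)c(x),\qquad|x|\le1 .
\end{equation}

\emph{Step 3: inverting the Abel transform.} Multiply Eq.~(\ref{cond}) by $u/(2u')$ and change variables to $y$. This gives
\begin{equation}\label{radon}
\mathcal R[(1+\nu)\rho]=g_1,\qquad 1+\nu=\frac{u\,e_2}{u'\,\partial_ty_2},\qquad g_1=-\frac{\chi\,c\,u}{2u'},
\end{equation}
where $\mathcal R\varphi=\int\varphi\,dy_2$. Dividing an odd function by $u'$ costs one derivative, so $\nu(y)$ and $g_1(y_1)$ are smooth tame. Both are even in $y_1$, and $g_1$ is supported in $|y_1|<r_0$. We cut $\nu$ off by a fixed radial function equal to $1$ on the disc. At the base point $\nu=0$.

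The Fourier transform of $\mathcal R\varphi$ is $\hat\varphi(\cdot,0)$. By the Paley-Wiener theorem, $\mathcal R$ maps $\mathcal D$ bijectively onto the smooth even functions supported in $[-r_0,r_0]$\cite{helgason}. Use the norms $|\varphi|_s=\sup_\lambda(1+|\lambda|)^s|\hat\varphi(\lambda)|$, which for a fixed support are tamely equivalent to the $C^s$ norms. In these norms $\mathcal R$ is an isometry on $\mathcal D$. The convolution theorem and the inequality $(a+a')^s\le2a^s+C_sa'^s$ give
\[
|\mathcal R^{-1}\mathcal R(\nu\rho)|_s\le|\nu\rho|_s\le C|\nu|_3|\rho|_s+C_s|\nu|_{s+3}|\rho|_0 .
\]
Here $C$ does not depend on $s$, and the last term is absent for $s=0$. On the neighborhood $C|\nu|_3<\frac14$, the Neumann series for Eq.~(\ref{radon}) therefore converges in every norm. It gives the unique solution, with
\[
|\rho|_s\le C_s\big(|g_1|_s+|\nu|_{s+3}|g_1|_0\big).
\]
This completes the smooth tame right inverse.

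\emph{Step 4: recovering the capacitor.} The Nash-Moser theorem provides $(U_p,\varrho_p)$, smooth in $p$ and equal to $(w\cos t,0)$ at $p=0$, with $\Psi=0$. By Refs.~\cite{whitney,seeley}, $\bar\varrho_p$ is smooth and extends to negative arguments, smoothly in $p$ and with $\bar\varrho_0=0$. Set
\[
N_p(V)=N_0(V)+\operatorname{sign}(V)\,\bar\varrho_p\big(\alpha(0)^2-V^2\big),
\]
with the last term cut off slightly above $|V|=u(0)$. Outside $\Omega$ and its time translates we have $V^2<\alpha(0)^2-r_0^2$. Hence $N_p(V)=N_0(V)+\varrho_p[V]$ everywhere, and Eq.~(\ref{fix}) holds.

The correction is $C^2$-small and is supported where $N_0''\neq0$, so $N_p$ is saturable. Finally, $N_p(V)$ has bounded support in $x$, and the symbol of $\mathcal G_p$ is bounded and analytic in a strip of complex wave numbers. Therefore $U_p$ decays exponentially. \hfill$\square$

\section{Stability and motion}
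We now complete the proof of the theorem, with $N=N_p$.

\emph{The damped envelope.} At $\varepsilon=0$, Lemma~\ref{l4} gives a family $A(n-X)$ of solutions of Eq.~(\ref{env}), smooth in $\gamma$. We locate the spectrum of $\mathcal L=iH/2-\gamma$ by a Krein signature argument, as is done for the Lugiato-Lefever equation\cite{bengel}.

The splitting of Lemma~\ref{l3} persists for small $\gamma>0$, and $H$ stays definite on $K_1$ and on $K_2$. The spectrum of $iH$ on these spaces is therefore imaginary. Differentiating Eq.~(\ref{env}) gives $(iH/2)A_X=\gamma A_X$. The spectrum of $iH$ is symmetric about the origin, so the eigenvalues of $iH/2$ on $K_0$ are $\pm\gamma$. Consequently
\begin{equation}\label{spec}
\operatorname{spec}\mathcal L\subset\{0,-2\gamma\}\cup(-\gamma+i\mathbb R),
\end{equation}
and $0$ is algebraically simple.

The kernel of $H+2i\gamma$ is one-dimensional, also at $\gamma=0$. The adjoint equation $(H-2i\gamma)Z=0$ thus has an exponentially localized solution, smooth in $(X,\gamma)$ and equal to $u_X$ at $\gamma=0$. The imaginary part of Eq.~(\ref{env}) gives $\operatorname{Im}A=\gamma u_2+O(\gamma^2)$ with $L_-u_2=-2u$, that is,
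\[
u_2=-2L_-^{-1}w+2bu/h .
\]
From $(H-2i\gamma)(Z-A_X)=4i\gamma A_X$ we obtain $\operatorname{Im}(Z-A_X)=4\gamma L_-^{-1}u_X+O(\gamma^2)$. Together with Lemma~\ref{l2}(iii), this gives
\begin{align}
\langle Z,-iA_X\rangle&=-4\gamma m+O(\gamma^2),\label{z1}\\
\langle Z,A\rangle&=-\pi h\sin2\pi X+O(\gamma),\label{z2}\\
\langle Z,-ih(n-X)\rangle&=-\gamma h\,\langle\partial_Xu_2+4L_-^{-1}u_X,\,n-X\rangle+O(\gamma^2)\nonumber\\
&=-\gamma\,[4Y'+O(h)]+O(\gamma^2).\label{z3}
\end{align}
The last step uses $hu_2=4w/M+O(h)$, from Eq.~(\ref{smallh}). The expansions hold in $C^1$ with respect to $X$.

\emph{The return map.} Now restore $\delta$ and $k$. Let
\[
v=V-B,\qquad q=v+\varepsilon N(V)-\varepsilon\sigma Sv,\qquad z=q-i(\dot q+2\varepsilon\gamma v/\omega).
\]
For small $\varepsilon$, $q$ determines $v$ smoothly, and Eq.~(\ref{main}) becomes an ordinary differential equation in $\ell^2$:
\[
\dot z=iz+\varepsilon\big\{i(\Lambda+\delta-S)v-iN(B+v)-2\gamma v\big\}+O(\varepsilon^2).
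\]
Near a member of the family only finitely many sites are nonlinear, so the right side is smooth in $k$ as well. Write $B=\operatorname{Re}(\mathsf b e^{it})$. Integration over one period gives
\begin{equation}\label{avg}
z(2\pi)=z(0)+i\pi\varepsilon\,E(\mathsf b+z(0))+O(\varepsilon^2),
\end{equation}
where the remainder is also $O(\varepsilon^2)$ after differentiation.

At $\delta=k=0$ the family (\ref{family}) is an embedded curve $\Gamma$ of fixed points of this map. Its derivative there is $1+2\pi\varepsilon[\mathcal L+O(\varepsilon)]$, and the tangent to $\Gamma$ is an eigenvector with eigenvalue $1$. By Eq.~(\ref{spec}) and the boundedness of $\mathcal L$, for small $\varepsilon$ this eigenvalue is simple and the rest of the spectrum lies in a disc of radius less than one.

Near $\Gamma$ define the position $X(z)$ by nearest-point projection. Given $z$, run the circuit with the driver $\cos[t-k(n-X(z))]$ from $t=0$ until $t=2\pi+k[X(z(t))-X(z)]$, and call the result $P(z)$. At that time the driver phase at the new position is $2\pi$, so iterating $P$ follows a single solution. The map $P$ is smooth in $(z,\delta,k)$ and commutes with lattice shifts. For $k=0$ it is the map (\ref{avg}) and also commutes with reflections.

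We use the persistence theorem for normally attracting manifolds\cite{hps,ruelle} in the following form. \emph{Let a smooth local diffeomorphism of a Hilbert manifold have a circle of fixed points, with the spectrum just described. Under a small smooth change of parameters there is a unique nearby invariant circle. It is $C^3$ in position and parameters, and every orbit in a fixed neighborhood approaches an orbit on it exponentially.}

Apply this to $\Gamma$ modulo lattice shifts. At $\delta=k=0$ it completes the proof of (a). For small $(\delta,k)$ the motion on the invariant curve is
\begin{equation}\label{red}
X\mapsto X+\delta\,c_1(X)+k\,c_2(X)+O(\delta^2+k^2),
\end{equation}
with the remainder estimated in $C^1$.

\emph{The drift coefficients.} Let $\ell$ be the left eigenvector of $DP$ for the eigenvalue $1$, normalized to equal one on the tangent $\partial_Xz$ of $\Gamma$. Differentiating the invariance condition gives $c_1=\ell(\partial_\delta P)$ and $c_2=\ell(\partial_kP)$. By Eq.~(\ref{avg}),
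\[
\ell(\xi)=\frac{\langle Z,-i\xi\rangle}{\langle Z,-iA_X\rangle}+O(\varepsilon)\|\xi\| .
\]
On $\Gamma$ the return time has zero derivative in $\delta$ and $k$, so both derivatives of $P$ can be read from Eq.~(\ref{avg}). A change of $\mathsf b$ contributes $(H+2i\gamma)\,\partial\mathsf b$, which is annihilated by the exponentially localized $Z$. What remains is $\partial_\delta E=A$ and $\partial_kE=-ih(n-X)$. Equations (\ref{z1})--(\ref{z3}) now give, in $C^1$,
\begin{equation}\label{coef}
\lim_{\gamma\to0}\lim_{\varepsilon\to0}\frac{\gamma c_1}{\varepsilon}=\frac{\pi^2h\sin2\pi X}{4m(X)},\qquad
\lim_{h\to0}\lim_{\gamma\to0}\lim_{\varepsilon\to0}\frac{c_2}{\varepsilon}=\frac{\pi Y'(X)}{m_0(X)}>0 .
\end{equation}

Let $k=0$. By reflection symmetry the displacement in Eq.~(\ref{red}) vanishes at the integers and half-integers. By the first limit these zeros are simple and there are no others. For $\delta<0$, that is $\omega>1$, the integers attract and the half-integers repel. For $\delta>0$ they exchange roles. This proves (b).

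By the second limit, $c_2$ has a positive minimum. If $|\delta|/|k|$ is small, each iteration moves $X$ in the direction of $k$ by at least a fixed multiple of $|k|$. At $\delta=0$ the coordinate $\int_0^XdX'/c_2$ advances by $k+O(k^2)$ per iteration, and an iteration lasts $2\pi+O(k^2)$. This proves (c), with $v_1=\big(2\pi\int_0^1dX/c_2\big)^{-1}$. \hfill$\square$

\section{Comparison with experiment}
The reduced map also shows how hysteresis arises when the capacitor is not tuned. Set $k=0$ and replace $N$ by $N+\mu N_1$, where $N_1$ is smooth, odd, compactly supported and zero on the range of the background. Let $f_1$ be its first harmonic, and put
\[
W(X)=\sum_n\int_0^{u(n-X)}f_1(a)\,da .
\]
Then $\partial_\mu E=-f_1(A)$, and $\langle Z,f_1(A)\rangle\to W'$ as $\gamma\to0$. To first order in $(\delta,\mu)$, and to leading order in the sense of the first limit in Eq.~(\ref{coef}), the displacement per period is
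\[
\frac{\pi\varepsilon}{4\gamma m}\big[\pi h\delta\sin2\pi X+\mu W'(X)\big].
\]
Apply the implicit function theorem to the multipliers at $X=0$ and $X=\frac12$. Locally, the site-centered mode is stable for $\delta<\delta_s(\mu)$ and the bond-centered mode is stable for $\delta>\delta_b(\mu)$, where
\begin{equation}\label{hyst}
\lim_{\gamma\to0}\lim_{\varepsilon\to0}\frac{d(\delta_s-\delta_b)}{d\mu}\Big|_{\mu=0}=-\frac{W''(0)+W''(1/2)}{2\pi^2h}.
\end{equation}

For example, let $N_1$ be a positive bump between $u(\frac12)$ and $u(0)$. Then $W''(\frac12)=0$ and $W''(0)=f_1(u(0))u''(0)<0$, and $N+\mu N_1$ is saturable for small $\mu$ of either sign. For $\mu>0$ both modes are stable on a frequency interval. Each loses lateral stability at its own end of the interval, which is the pattern reported in Ref.~\cite{shi}. For $\mu<0$ there is instead an interval where both are unstable, and the ILM settles off center.

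\section{Discussion}
Driving and damping do not by themselves force hysteresis. With the same driver and the same loss, the width $\delta_s-\delta_b$ can be positive, zero or negative, depending on the capacitance near the peak voltage. Ref.~\cite{shi} found a wider loop in experiment than in simulation and suggested nonlinear damping as a cause. Equation~(\ref{hyst}) suggests a second candidate, the difference between the measured and the fitted capacitance, although we have not evaluated it for that device.

The constancy of $\sum_nw_*^2$ is what makes the whole family attracting. If this sum depended on $X$, as it does for the sech family of Ref.~\cite{khare}, the pole term $\langle\psi,u_X\rangle^2/\lambda_0$ would make $m$ negative at intermediate positions for weak drive. Lemma~\ref{l3} would then fail.

The result has definite limits. It concerns an infinite lattice with a designed capacitor, and a single transition from site to bond. It does not apply to the measured MOS curve, and it gives no numerical bounds on $h$, $\gamma$ or $\varepsilon$. Friction also remains, so the sustained motion in (c) needs a bias. That bias has no minimum size, however narrow the mode.

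\section{Conclusion}
A uniformly driven, damped electrical lattice with a monotone saturable capacitor can support an attracting continuum of exact ILMs, one at every position. The barrier then vanishes at site-centered, bond-centered and all intermediate locations at the same driver frequency. The exchange of stability has no hysteresis, and the mode travels under an arbitrarily small phase lag of the driver.

\end{document}
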